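\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Isomorphisms of generalized Baumslag--Solitar groups]
{Generalized Baumslag--Solitar groups with cyclic integral moduli or Betti number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for generalized Baumslag--Solitar groups whose integral moduli are powers of a single integer, and for those whose graphs have first Betti number at most two. For arbitrary non-elementary generalized Baumslag--Solitar groups, we show how to decide whether a given isomorphism between the fundamental groups of the underlying graphs comes from an isomorphism of the groups.
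\end{abstract}

\maketitle

\section*{Introduction}

A generalized Baumslag--Solitar group is specified by a finite graph carrying a non-zero integer at each end of each edge. One places an infinite cyclic group on every vertex and edge, and the integers describe the inclusions. Many graphs can give the same group, and the isomorphism problem asks for an algorithm that recognizes when this happens. Much of the difficulty comes from elements that are conjugate to proper powers of themselves. The exponents arising in this way, taken up to sign, are the non-trivial \emph{integral moduli} of the group. Forester \cite[Corollary 8.3]{For06} solved the problem when there are none, by showing that the group then has finitely many reduced graphs, all related by slide moves.

Other cases have been settled since. Levitt \cite{Lev} treated groups with virtually nilpotent outer automorphism group, Clay and Forester \cite{CF} graphs of first Betti number at most one, Dudkin \cite{Dud} graphs with one mobile edge, and Wang \cite{Wang} certain small roses. Ascari, Casals-Ruiz and Kazachkov \cite{ACK1} found a complete set of moves that keep the number of vertices fixed. They used these moves to solve the problem for graphs with one vertex and two edges \cite{ACK3}, and for graphs with one quasi-conjugacy class and full-support gaps \cite{ACK2}. The latter conditions hold with high probability in a random model with many edges \cite{AC}.

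Our first main result replaces Forester's hypothesis by the condition that the integral moduli are powers of a single integer (Corollary \ref{cyclic}). There is no restriction on the graph and no genericity assumption. The result covers all groups with cyclic modular image, and hence the theorem of Clay and Forester. In fact the condition is needed only for those edge groups that are quasi-conjugate to a second edge group (Theorem \ref{narrowthm}). Our second main result solves the isomorphism problem for all graphs of first Betti number at most two, whatever their moduli (Theorem \ref{betti}). In both results only one of the two graphs is required to satisfy the hypothesis.

Section \ref{seclift} concerns arbitrary non-elementary groups. There we decide whether a prescribed isomorphism between the fundamental groups of two graphs lifts to the generalized Baumslag--Solitar groups (Theorem \ref{lifting}). In Betti number two, either the moduli form a cyclic group or they leave at most one isomorphism to test.

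Sections \ref{secmoves}--\ref{secloose} deal with cyclic integral moduli. There may now be infinitely many reduced graphs, and we show how to forget most of the information in their large indices. The moves, and the reduction to one quasi-conjugacy class at a time, are taken from \cite{ACK1,ACK2}. The phenomena in Section \ref{secloose} also have antecedents in the work of these authors: three interacting edges are flexible and a sign may be preserved \cite{ACK2}, while two interacting edges carry a further invariant, the limit angle \cite{ACK3}.

We make no claim about graphs of Betti number three or more that fall outside Theorem \ref{narrowthm}, and we do not estimate running times.

\section{Preliminaries}\label{secprelim}

A \emph{graph} $\Gamma$ is finite and connected, and has a non-zero integer \emph{index} at each end of each edge. Its group is denoted by $G$, and $a_v$ generates the vertex group at $v$. The group is \emph{elementary} if it is $\Z$, $\Z^2$ or the Klein bottle group. Each of these can be recognized from the graph \cite[Section 8]{For06}.

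Suppose that $G$ is non-elementary. Then the set of elliptic elements is independent of the graph, and the Bass--Serre trees of any two graphs for $G$ are related by equivariant collapse and expansion moves (\cite{For02}; see also \cite[Lemma 2.6, Theorem 5.1]{For06}). The \emph{modular homomorphism} is given by $q(g)=\abs{m'/m}$, where $ga^mg^{-1}=a^{m'}\neq 1$ and $a$ is elliptic. It is preserved by isomorphisms. The integral moduli are the elements of $q(G)\cap\Z$.

The following is a multiplicative form of the affine representation of \cite{ACK1,ACK2}.

\begin{definition}
A \emph{point} is a pair $x=(v,m)$, where $v$ is a vertex and $m$ a non-zero integer. For a non-zero integer $\lambda$ put $\lambda x=(v,\lambda m)$. An oriented edge is written as the pair $[x,y]$ of points given by its endpoints and indices. We call $x$ and $y$ its \emph{ends} and the pairs $[\lambda x,\lambda y]$ its \emph{translates}. For a collection $Y$ of edges, $\sim_Y$ is the equivalence relation generated by their translates. When $Y$ consists of all edges we write $\sim$ and call related points \emph{conjugate}.
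\end{definition}

By Bass--Serre theory, $(u,m)\sim(v,m')$ exactly when $a_u^m$ and $a_v^{m'}$ are conjugate in $G$.

\begin{definition}
Write $x\preceq y$ if $\lambda x\sim y$ for some $\lambda$. The equivalence classes of this preorder are the quasi-conjugacy classes, which we call \emph{blocks}. An edge belongs to the block of its ends, and a vertex $v$ to the block of $(v,1)$. The set $\{m\geq1 : mx\sim\pm x\}$ is the same for all points $x$ of a block $C$, and we denote it by $I(C)$. The \emph{rank} of $C$ is the rank of the subgroup of $\Q^\times$ generated by $I(C)$. A graph is \emph{narrow} if every block containing two or more edges has rank at most one.
\end{definition}

Every element of $I(C)$ is an integral modulus. Recall from \cite{For06} that a graph is \emph{fully reduced} if $(u,1)\preceq(v,1)$ implies $u=v$.

\begin{lemma}\label{inherit}
If a non-elementary group has a narrow graph, then all of its fully reduced graphs are narrow.
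\end{lemma}

\begin{proof}
Regard blocks as sets of elliptic elements, so that they do not depend on the graph. An expansion adds one vertex and one edge, with the same group, and changes no other vertex or edge group. Hence in each block the number of edges minus the number of vertices is independent of the graph. Every graph has a vertex in each $\preceq$-minimal block. A fully reduced graph has exactly one, and has no other vertices. It therefore minimizes the number of edges in every block.
\end{proof}

For computations, fix the finite set of primes dividing the indices of the graphs at hand. A block that contains an edge involves no other primes. Points and rational numbers built from these primes are recorded by a vertex, a sign and a vector of exponents. A set of tuples of such objects is \emph{definable} if we can compute a formula of Presburger arithmetic for it. Such sets are effectively semilinear \cite{GS}. In particular we can test them for emptiness, and list them when they are finite.

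\begin{lemma}\label{presburger}
For a finite collection $Y$ of edges, the relation $\sim_Y$ is definable.
\end{lemma}

\begin{proof}
The relation is the restriction of a finitely generated congruence on the free commutative monoid generated by the vertices, the primes and a symbol for $-1$ (cf.\ \cite{Weiss}). Such a congruence is semilinear \cite{ES}. To find it, search for a semilinear set $R$ together with derivations of $a\sim b$ and $a+a_i\sim b+b_i$ for each linear piece $(a,b)+\sum\mathbb N(a_i,b_i)$ of $R$. Then test whether $R$ is a congruence containing the generators, which is a Presburger sentence. The derivations show that $R$ is contained in the congruence, because $a\sim b$, $a+c\sim b+d$ and $a+c'\sim b+d'$ imply $a+c+c'\sim b+d+d'$.
\end{proof}

It follows that the block $C$ of an edge and the set $I(C)$ are definable, and that narrowness is decidable.

\section{Lifting isomorphisms of free quotients}\label{seclift}

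In this section the groups are non-elementary and nothing is assumed about their moduli. Let $F$ be the fundamental group of the underlying graph of $\Gamma$, and let $T$ be its universal cover. These are the quotients of $G$ and of its Bass--Serre tree by the subgroup generated by the elliptic elements. The group $G$ is generated by $F$ and elements $a_v$, for $v$ a vertex of $T$. The relations are $ga_vg^{-1}=a_{gv}$ for $g\in F$, and $a_u^m=a_v^{m'}$ for each edge $e$ of $T$ with indices $m$ at $u$ and $m'$ at $v$.

Label the vertices and edges of $T$ by non-zero rationals so that $\pi(e)=m\pi(u)=m'\pi(v)$ for each such edge. The labels are unique up to a common factor, so $\pi(gv)=\chi(g)\pi(v)$ for a homomorphism $\chi\colon F\to\Q^\times$. For $r\in\Q^\times$, let $T_r$ be the subforest of vertices and edges $z$ with $r/\pi(z)\in\Z$. A vertex $v$ of $T_r$, lying over $\bar v$, determines the point $(\bar v,r/\pi(v))$. Paths in $T_r$ starting at $v$ correspond to chains of translates starting at this point. The element $a_v^{r/\pi(v)}$ is constant on each component of $T_r$.

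Now let $\Gamma'$ be a second graph, and identify $F$ with $F'$ by a given isomorphism $\phi$.

\begin{definition}
Suppose that $\chi=\chi'$. A \emph{morphism} $(f,c)\colon\Gamma\to\Gamma'$ consists of an $F$-equivariant map $f$ from the vertices of $T$ to those of $T'$ and a number $c\in\Q^\times$, such that $f$ sends each component of each $T_r$ into a component of $T'_{cr}$.
\end{definition}

It is enough that each $t_v=c\pi(v)/\pi'(fv)$ be an integer, and that the segment $[fu,fv]$ lie in $T'_{c\pi(e)}$ for each edge $e$ from $u$ to $v$. The number $t_v$ depends only on $\bar v$. A morphism induces a homomorphism $G\to G'$, which is $\phi$ on $F$ and sends $a_v$ to $a_{fv}^{t_v}$. It also acts on points, by $(\bar v,m)\mapsto(\overline{fv},t_vm)$. Both constructions respect composition.

Generalized Baumslag--Solitar groups need not be Hopfian, but the following substitute will suffice.

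\begin{lemma}\label{hopf}
Let $(P,1)\colon\Gamma\to\Gamma$ be a morphism such that $Pv\in Fv$ and $\pi(Pv)=\pi(v)$ for all $v$. Then it induces an automorphism of $G$.
\end{lemma}

\begin{proof}
Since $F$ acts freely, $P$ is a bijection. We show that $(P^{-1},1)$ is a morphism. Put $X=T/\ker\chi$ and $X_r=T_r/\ker\chi$. The map $P$ induces the identity on the vertices of $X$. Let $\Lambda$ be the free group on the edges of $X$, and let $\Lambda_r$ be the free factor generated by the edges of $X_r$. Each segment of $T$ spells a reduced word in $\Lambda$. Sending the word of $[u,v]$ to that of $[Pu,Pv]$ defines an automorphism $P_\#$ of $\Lambda$, and by hypothesis $P_\#\Lambda_r\subseteq\Lambda_r$.

On the abelianization $C_1(X)$ we have $P_\#=1+\gamma\partial$, where $\gamma$ sends a vertex $v$ to the image of $[v,Pv]$. This image is a cycle, so $\partial\gamma=0$. The inverse of $P_\#$ on $C_1(X)$ is therefore $2-P_\#$, which preserves $C_1(X_r)$. Hence $P_\#\Lambda_r$ maps onto the abelianization of $\Lambda_r$. It is also a free factor of $\Lambda$, and so of $\Lambda_r$ by the Kurosh theorem. It follows that $P_\#\Lambda_r=\Lambda_r$. Thus $[P^{-1}u,P^{-1}v]$ lies in $T_r$ whenever the edge $[u,v]$ does.
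\end{proof}

\begin{proposition}\label{criterion}
The isomorphism $\phi$ is induced by an isomorphism $G\to G'$ if and only if $\chi=\chi'$ and there are morphisms $(f,c)\colon\Gamma\to\Gamma'$ and $(f',c^{-1})\colon\Gamma'\to\Gamma$ whose two composites send every point of the form $(\bar v,1)$ to a conjugate point.
\end{proposition}

\begin{proof}
Suppose that $\phi$ lifts. The two Bass--Serre trees are then related by equivariant collapses and expansions, and these descend to the $F$-trees $T$ and $T'$. Consider the collapse of an edge $[(\bar u,m),(\bar v,\pm1)]$ into $\bar u$. The surviving vertices and edges can keep their labels $\pi$, so $\chi$ is unchanged. The collapse map and the inclusion of the surviving vertices are morphisms with $c=1$, and their composites fix every component of every forest $T_r$. Changing generators of vertex and edge groups affects only the signs of the labels, and rescaling the labels is absorbed in $c$. Composing these morphisms gives $f$ and $f'$.

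Conversely, let $(h,1)$ be the composite $\Gamma\to\Gamma$. By hypothesis $hv$ is joined inside $T_{\pi(v)}$ to a vertex $Pv\in Fv$ with $\pi(Pv)=\pi(v)$. Choose $P$ equivariantly. Then $(P,1)$ is a morphism inducing the same endomorphism as $(h,1)$, and this is an automorphism by Lemma \ref{hopf}. The same holds for the other composite, so $(f,c)$ induces an isomorphism.
\end{proof}

A \emph{vector addition system with states} is a nondeterministic finite automaton with counters. These hold non-negative integers and may be incremented and decremented, but not tested for zero. Mayr \cite{Mayr} proved that it is decidable whether such a system can reach a given configuration. The same follows for a semilinear set of configurations, since the system can finish by subtracting the periods and the base vector of one linear piece.

\begin{theorem}\label{lifting}
There is an algorithm which, given graphs $\Gamma,\Gamma'$ with non-elementary groups and an isomorphism $\phi\colon F\to F'$, decides whether $\phi$ is induced by an isomorphism $G\to G'$.
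\end{theorem}

\begin{proof}
First check that $\chi=\chi'$. Fix a base vertex of $T'$, and identify each vertex of $\Gamma$ with one of its lifts to $T$. An edge $e=[(u,m),(v,m')]$ of $\Gamma$ lifts to an edge from $u$ to $w_ev$, for some $w_e\in F$. An equivariant map $f$ is specified by the segments $p_v$ from the base vertex to $fv$, viewed as reduced words in the edges of $\Gamma'$. Let $p_e$ be the segment from the base vertex to $w_efv$. It is obtained from $p_v$ by changing a prefix of bounded length. A finite automaton reading all the words $p_v$ and $p_e$ in parallel, one letter at a time, can therefore check that they are reduced paths related in this way.

Give the automaton two registers for each $e$. A register holds a non-zero integer, with its exponents in counters and its sign in the finite control. Once for each $e$, at a moment up to which $p_u$ and $p_e$ have agreed, the automaton loads the same arbitrary integer into both registers. From then on the first register follows $p_u$ and the second follows $p_e$. To follow an edge is to divide by its initial index, which must be possible, and then multiply by its terminal index.

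Given non-zero integers $t_v$, the map $f$ is a morphism with these exponents exactly when, in some run, the registers of each $e$ finish with the values $t_um$ and $t_vm'$. Indeed, for a morphism one loads the registers where $p_u$ and $p_e$ diverge. Conversely, a run shows that the segment $[fu,w_efv]$ lies in $T'_r$, where $r=t_um\pi'(fu)=t_vm'\pi'(w_efv)$. These equations also show that $c=t_v\pi'(fv)/\pi(v)$ is independent of $v$. Further counters record how often each edge occurs in one word $p_v$, so that $c$ is a definable function of $t_v$ and the final configuration. The finite control remembers the terminal vertices of the words.

Run this system and then the analogous one for $f'$. The conjugacy condition in Proposition \ref{criterion} forces all exponents $t_v$ to be built from the primes dividing the indices. By Lemma \ref{presburger}, the requirements of that proposition define a semilinear set of final configurations. Its reachability is decidable.
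\end{proof}

\section{Moves and blocks}\label{secmoves}

We turn to narrow graphs. The goal of this section is to reduce their isomorphism problem to a question about a single block of rank one.

\begin{definition}
A \emph{trivial move} replaces an edge $[x,y]$ by $[y,x]$ or $[-x,-y]$. The next three moves involve two distinct edges.
\begin{itemize}
\item A \emph{slide} replaces $[x,\lambda y],[y,z]$ by $[x,\lambda z],[y,z]$.
\item A \emph{swap} replaces $[x,\ell x],[\mu x,\ell'\mu x]$ by $[x,\ell'x],[\mu x,\ell\mu x]$. Here $\mu$ divides a power of $\ell$ and a power of $\ell'$.
\item A \emph{connection} replaces $[x,\ell x],[y,\ell_1x]$ by $[y,\ell y],[x,\ell_2y]$. Here $\ell_1\ell_2=\ell^j$ for some $j\geq0$.
\end{itemize}
Write $\Gamma\approx\Gamma'$ if two graphs with the same vertex set are related by these four kinds of move. A \emph{sign change} negates all indices at a vertex. An \emph{induction} along a loop $[(v,1),(v,n)]$ multiplies or divides all other indices at $v$ by a divisor of a power of $n$.
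\end{definition}

\begin{theorem}[Ascari--Casals-Ruiz--Kazachkov \cite{ACK1}]\label{ack}
All of these moves preserve the group. There is an algorithm converting any graph into a fully reduced graph with the same group, of a special kind called totally reduced. If totally reduced graphs $\Gamma,\Gamma'$ have isomorphic non-elementary groups, then sign changes and inductions turn $\Gamma$ into a graph $\Delta$ with $\Delta\approx\Gamma'$, for some identification of the vertex sets.
\end{theorem}

The \emph{level} of an edge $[x,y]$ is the set of points conjugate to $\pm x$. The moves defining $\approx$ are reversible, and the ends of each new edge are joined by translates of the edges taking part in the move. Hence these moves preserve $\sim$. They also preserve the multiset of levels. The two edges of a swap or connection lie in one block, and an edge can slide only over edges whose block is $\preceq$ its own.

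\begin{definition}
Fix a graph $\Gamma'$ and a block $C$ containing $k\geq1$ of its edges. Let $Y$ be the collection of edges in blocks strictly below $C$. A \emph{state} is an ordered $k$-tuple of edges $[x,y]$ with $x\sim y$, having the same multiset of levels as the edges of $\Gamma'$ in $C$. The moves on states are reorderings, trivial moves, slides, swaps, connections, and \emph{background moves}. A background move replaces an end by a $\sim_Y$-equivalent point. States related by moves are \emph{equivalent}. A state $s$ is \emph{valid} if $\sim_{Y\cup s}$ agrees with $\sim$ on $C$.
\end{definition}

Validity is decidable and is preserved by moves. The edges of $\Gamma'$ in $C$ form a valid state $s_C$. The next lemma is the independence theorem of \cite{ACK2}.

\begin{lemma}\label{independence}
We have $\Delta\approx\Gamma'$ if and only if the edges of $\Delta$ can be divided into states, one for each block $C$ containing edges of $\Gamma'$, with the state for $C$ equivalent to $s_C$.
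\end{lemma}

\begin{proof}
Along a sequence of moves the relation generated by the edges below $C$ does not change. Slides over those edges are therefore background moves. For the converse, treat the blocks in an order compatible with $\preceq$, lowest first. Once the edges below $C$ agree with those of $\Gamma'$, each background move is a sequence of slides.
\end{proof}

It remains to control the inductions. If $v$ carries a loop $[(v,1),(v,n_v)]$ with $\abs{n_v}>1$, up to trivial moves, choose one and call it $e_v$. Let $U_v\leq\Q^\times$ be generated by $-1$ and the primes dividing $n_v$. At other vertices put $U_v=\{\pm1\}$. For $t=(t_v)$ with $t_v\in U_v$, let $\Gamma^t$ be obtained by multiplying all indices at $v$, except those of $e_v$, by $t_v$. If $t$ is integral then $\Gamma^t$ has the same group as $\Gamma$.

\begin{lemma}\label{inductions}
Let $\Gamma$ be narrow. If $\Delta$ is obtained from $\Gamma$ by sign changes and inductions, then $\Delta\approx\Gamma^t$ for some integral $t$ such that $n_v\nmid t_v$ whenever $e_v$ is defined.
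\end{lemma}

\begin{proof}
Sign changes and inductions keep each vertex and edge in its block, so all graphs along the way are narrow. At a vertex without $e_v$ they change only signs. At any other vertex, call a loop $[(v,\mu),(v,\ell\mu)]$ \emph{pure} if $\mu\in U_v$ and the integer $\ell$ has the same prime divisors as $n_v$.

We claim that, up to trivial moves, each graph in the sequence is obtained from some $\Gamma^t$ by permuting the ratios $\ell$ of the pure loops at each vertex. Here $t$ may be rational. Consider an induction along a loop $[(v,1),(v,\ell)]$ with $\abs\ell>1$. This loop lies in the same block as the loop currently in the position of $e_v$, so it is pure by narrowness. Both loops start at $(v,1)$, and exchanging their names is a permutation of ratios. We may thus assume that the induction is along $e_v$, and then it only changes $t_v$. This proves the claim.

Swaps with the loop in the position of $e_v$ undo the permutation. Finally, sliding all other ends at $v$ over $e_v$ multiplies or divides $t_v$ by $n_v$.
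\end{proof}

\begin{proposition}\label{reduction}
Suppose there is an algorithm deciding equivalence of valid states in blocks of rank one. Then there is an algorithm which, given narrow graphs $\Gamma,\Gamma'$ on the same vertex set, decides whether $\Gamma^t\approx\Gamma'$ for some $t$ as in Lemma \ref{inductions}.
\end{proposition}

\begin{proof}
In a block of rank zero each conjugacy class is finite, by Dickson's lemma. Such a block has finitely many states, and equivalence is decided by a search.

We apply Lemma \ref{independence}, with conjugacy taken in $\Gamma'$. Fix one of the finitely many bijections between the edges of $\Gamma$ and of $\Gamma'$. Require that each edge of $\Gamma^t$ have conjugate ends and the same level as its partner. If the partner is alone in its block, require also that the two edges differ by trivial and background moves. These are definable conditions on $t$.

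Let $C$ be any other block containing edges, so that its rank is at most one. Suppose that its state in $\Gamma^t$ has an end $x=(v,t_vm)$, where $e_v$ is defined. Then $n_vx\sim x$, since the ends of $e_v$ are conjugate. If $t'$ is a second solution, then $t'_vx=t_v(v,t'_vm)\sim\pm t_vx$. Hence $\abs{n_v^jt'_v/t_v}\in I(C)$ for large $j$. As $I(C)$ generates a cyclic group containing $\abs{n_v}$, the values of $t_v$ lie in finitely many cosets of $\gen{n_v}$. Each coset contains just one integer not divisible by $n_v$.

So only finitely many tuples of states occur in these blocks as $t$ ranges over the solutions. We list them, discard those containing an invalid state, and test the others.
\end{proof}

\section{Heights}\label{secheights}

Throughout this section and the next, $C$ is a block of rank one with $k$ edges. We measure its points by a single height and show that ends of large height move freely.

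Let $U\leq\Q^\times$ be generated by $-1$ and the primes dividing elements of $I(C)$, and let $U^+=U\cap\Z$. For $x\in C$ we have $\lambda x\in C$ exactly when $\lambda\in U^+$. Multiplication by $U^+$ permutes the conjugacy classes in $C$, and extends to a transitive action of $U$. Let $H$ be the stabilizer. It is generated by its integers, so $H=\gen n$ or $H=\gen{n,-1}$ for an integer $n$ with $\abs n>1$. Every element of $U^+$ divides a power of $n$. Let $\hgt\colon U\to\Q$ be the homomorphism that takes the same value on all the primes in $U$ and has $\hgt n=1$.

By Dickson's lemma, $C$ is a finite union of sets $U^+x$. Say that $x,y\in C$ lie in the same \emph{column} if $\lambda x=\mu y$ for some $\lambda,\mu\in U^+$. Say that they lie in the same \emph{site} if $\lambda x\sim_Y\mu y$ for some $\lambda,\mu\in U^+$. Choose mutually conjugate points $x_A$, one in each site $A$, and put
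\[H_A=\{\mu/\lambda : \lambda,\mu\in U^+,\ \lambda x_A\sim_Y\mu x_A\}\leq H.\]
For one point $x$ in each column of $A$, choose a relation $\lambda x\sim_Y\mu x_A$ and set $\rho(x)=\mu/\lambda$. Extend this to $\rho\colon C\to U$ by the rule $\rho(\lambda x)=\lambda\rho(x)$. Then $x\sim y$ exactly when $\rho(x)/\rho(y)\in H$. Moreover $n^jx\sim_Yn^jy$ for large $j$ exactly when $x,y$ lie in one site $A$ and $\rho(x)/\rho(y)\in H_A$.

The \emph{height} of $x$ is $\hgt x=\hgt\rho(x)$. After multiplying $\rho$ by a constant, all heights are non-negative. Only finitely many points lie below any given height. Call a point \emph{relevant} if it lies in the level of an edge of $C$.

\begin{lemma}\label{constant}
There is an integer $B\geq1$ with the following properties, for all relevant $x,y$.
\begin{enumerate}
\item[(i)] Each element of $H\rho(x)/\rho(y)$ of height at least $B$ is an integer.
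\item[(ii)] If $x,y$ lie in a site $A$, have heights at least $B$, and $\rho(x)/\rho(y)\in H_A$, then $x\sim_Yy$.
\item[(iii)] Each infinite $H_A$ has an element with height in $(0,B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers in (i) form finitely many cosets $r\gen n$, and $rn^j$ is an integer for large $j$. For (ii), note that the relevant points form finitely many rays $\{n^jx:j\geq0\}$. The pairs in question whose heights differ by at most a fixed amount thus form finitely many rays $\{(n^jx,n^jy)\}$, each eventually contained in $\sim_Y$. If $H_A$ is finite, the two heights are always equal. Otherwise some $n^d$ with $d>0$ lies in $H_A$. Then each ray in $A$ is eventually $d$-periodic modulo $\sim_Y$, and we may assume that the heights differ by at most $d$. Part (iii) is clear.
\end{proof}

All of these data can be computed using Lemma \ref{presburger}. For example, each candidate for $B$ is tested by a Presburger sentence.

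For a state $s$, let $Z(s)$ be the graph whose vertices are the sites and whose edges are those of $s$. The \emph{displacement} of an edge is $\delta[x,y]=\rho(y)/\rho(x)\in H$. We extend $\delta$ multiplicatively to $1$-chains. The height of a chain is the height of its displacement.

\begin{lemma}\label{generate}
If $s$ is valid then $Z(s)$ is connected, and $H$ is generated by the groups $H_A$ and the displacements of cycles.
\end{lemma}

\begin{proof}
A chain of translates in $C$ projects to a path in $Z(s)$, along which $\rho$ changes by displacements and by elements of the groups $H_A$. Apply this to $x_A\sim x_{A'}$, and to $x\sim hx$ for integers $h\in H$.
\end{proof}

Suppose that $x,y$ are relevant points of one site and $\hgt x\geq\hgt y+B$. By Lemma \ref{constant}, $\lambda=\rho(x)/\rho(y)$ is an integer and $x\sim_Y\lambda y$. If $x$ is an end of one edge and $[y,z]$ is another edge, we may therefore move $x$ to $\lambda z$. This multiplies $\rho(x)$ by $\delta[y,z]$, and we say that $x$ \emph{walks} along the edge. An end in $A$ of height at least $B$ may also be multiplied by any integer in $H_A$.

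Call a connection \emph{short} if $j\leq2B+1$. Every connection is a composite of slides and a short connection. This is clear if $\ell=\pm1$. Otherwise, slides over the loop before and after the move let us assume that $\ell$ divides neither $\ell_1$ nor $\ell_2$. Then $\hgt(\ell_i/\ell)<B$ by Lemma \ref{constant}(i), whence $(j-2)\hgt\ell<2B$.

Choose an integer $L_0\geq B$ such that every point of $C$ is a multiple of a point of $C$ of height at most $L_0$. Put
\[M=2L_0,\quad \kappa=10k^2,\quad L_i=(2B+2)M\kappa^{i-1}\ \ (i\geq1),\quad L_*=L_{2k+2},\quad N=2\cdot(kL_*)!\,.\]
An element of $H$, or a cycle, is \emph{tall} if its height exceeds $M$.

\begin{definition}
Let $L\geq L_0$. A state has a \emph{gap} at $L$ if each end is either \emph{low}, of height at most $L$, or \emph{high}, of height at least $\kappa L$. An edge is \emph{low} if both ends are low. It is \emph{rising} if just one end is low, and is then directed away from that end. Let $W\subseteq Z(s)$ consist of all the sites and the low edges. A component of $W$ is \emph{flat} if its cycles have height zero and its groups $H_A$ are finite.

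Two states are \emph{congruent} if they have the same low ends, in the same places, and the remaining corresponding ends lie in the same sites and have equal values of $\rho$ modulo $\gen{n^N}$.
\end{definition}

\begin{lemma}\label{exit}
In a valid state with a gap at $L$, a rising edge starts in every flat component.
\end{lemma}

\begin{proof}
Take a point of height at most $L_0$ in a site of the component. It is joined to points of arbitrarily large height by chains of translates of edges in $Y\cup s$. While such a chain uses only $Y$ and low edges, it stays in the component, and by flatness its height is at most $(k+1)L$. So it must enter a translate of some other edge at a height below $\kappa L$. Translation does not decrease height, so the end at which it enters is low.
\end{proof}

\begin{lemma}\label{gather}
Let $s$ have a gap at $L$, with $Z(s)$ connected. Let $\mathcal T$ be a non-empty union of components of $W$ such that a rising edge starts in every other component. There is a sequence of moves, preserving the low edges and the collection of low ends, after which all other ends lie in $\mathcal T$. These other ends have height at least $5kL$ throughout. For two congruent states with a gap at $L$, the sequences can be chosen so that the results are congruent.
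\end{lemma}

\begin{proof}
We continue to call the ends that are not low high. A component is \emph{good} if it is joined to $\mathcal T$ by a path of low edges and correctly directed rising edges, and \emph{bad} otherwise. Suppose that there is a bad component. Some edge $d=[y,z]$ has $y$ in a good component and $z$ in a bad one, and $z$ must be high. From the component of $z$, follow rising edges from component to component until one repeats. All these components are bad, so $d$ is not used. Let $e$ be the rising edge by which we left the repeated component, and let $x$ be its low end.

Walk the high end of $e$ around the circuit to the site of $x$, and walk $z$ to that site as well. After background moves, $e=[x,\ell x]$ and $d=[y,\ell_1x]$, where $\ell=\delta e$ has positive height. Now perform a connection with $j$ large. The new edges $[y,\ell y]$ and $[x,\ell_2y]$ retain the ends $x$ and $y$, and the second makes the component of $x$ good. No path witnessing goodness used $d$ or $e$. So after at most $k$ such rounds every component is good.

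Now walk each high end in turn along a shortest directed path to $\mathcal T$. The path does not use the edge being moved, since that edge leads back to the starting site. All components remain good.

Each walk uses each low edge at most once, and so loses at most $kL$ in height. In a connection, $\hgt(\ell y)\geq\hgt(\ell x)-L$. The high ends therefore stay above $(\kappa-k(k+1)-k)L\geq5kL$, which justifies all the walks.

For congruent states make the same choices, including the same large $j$. Walking multiplies $\rho$ by displacements, and in a connection
\[\rho(\ell y)=\delta(e)\rho(y),\qquad \rho(\ell_2y)=\delta(e)^j\rho(x)/\delta(d).\]
Thus congruence is preserved.
\end{proof}

A state has $2k$ ends, so it has a gap at one of $L_1,\dots,L_{2k+1}$.

\begin{definition}
A state is \emph{anchored} if it has a gap at one of these values for which some component of $W$ is not flat. Otherwise it is \emph{loose}. The \emph{type} of a state $s$ records
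\begin{itemize}
\item each end of height less than $L_*$;
\item for each other end, its site and its value of $\rho$ modulo $\gen{n^N}$;
\item the set of tall oriented embedded cycles of $Z(s)$.
\end{itemize}
\end{definition}

There are finitely many types, and each is a definable set of states. The type determines whether a state is anchored.

\begin{example}
Take one vertex and two loops with indices $(2^{10},2^{10}6^p)$ and $(3^{10},3^{10}6^{p'})$, where $p,p'$ are coprime and positive. The loops lie in one block, with $Y$ empty, one site, and $H=\gen6$. If $p$ and $p'$ are both very large, the state is loose, and the loops slide over each other as in the Euclidean algorithm. If $p'<10$, the state is anchored and the second loop cannot slide at all.
\end{example}

\begin{proposition}\label{anchored}
A valid anchored state is equivalent to every state of the same type.
\end{proposition}

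\begin{proof}
Choose a gap $L$ witnessing that the state is anchored, and let $\mathcal T$ be the union of the non-flat components. The two states are congruent. The hypotheses of Lemma \ref{gather} hold for the valid one by Lemmas \ref{generate} and \ref{exit}, and hence for both. We may thus assume that the states are congruent and that all their high ends lie in $\mathcal T$, at heights at least $5kL$.

From any site in $\mathcal T$ there is a closed walk whose total displacement $w$ has height in $(0,kL]$. It uses at most $2k$ low edges and possibly one multiplication by an element of some $H_A$. A high end can repeat this walk indefinitely. Since $N/\hgt w$ is an even integer, $n^N$ is a positive power of $w$. So we can raise the lower of any two corresponding ends until their values of $\rho$ agree. Lemma \ref{constant}(ii) completes the proof.
\end{proof}

\section{Loose states}\label{secloose}

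In this section we assume that a valid loose state exists. Then every $H_A$ lies in $\{\pm1\}$, so $\sim_Y$ preserves height. We put loose states into a standard form, and then consider two cases according to the first Betti number $b$ of $Z(s)$. This number is the same for all valid states.

Call a state \emph{steep} if $Z(s)$ has an embedded cycle of height greater than $L_1$. A valid state with a gap at $L\geq L_1$ and only flat components is steep. Indeed, following the rising edges of Lemma \ref{exit} produces an embedded cycle of height at least $(\kappa-k)L$. The heights of cycles generate $\Z$ by Lemma \ref{generate}, so $b\geq2$.

Preorder $C$ by declaring $y$ to be above $x$ if $y\sim_Y\lambda x$ for some $\lambda$. A \emph{source} is a minimal equivalence class of this preorder. Consideration of heights shows that every point lies above a source, and that $\lambda=\pm1$ whenever $x\in C$ and $\lambda x$ lies in a source. So there are finitely many sources, their points have height at most $L_0$, and every site contains one.

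Every source contains an end of every valid state. For a point of the source is conjugate to higher points, and so is $\sim_Y$-equivalent to a multiple of an end. Fix a point $x_\sigma$ in each source $\sigma$. Fix also a site $R$, containing two sources if any site does.

\begin{definition}
A valid state is \emph{gathered} if for each source $\sigma$ it has an edge $e_\sigma$ with initial end $x_\sigma$, and all its other ends lie in $R$ and have height at least $M$. The edges other than the $e_\sigma$ are \emph{spare}. The multiset of their levels is the same in all gathered states.

We single out two loops of $Z(s)$ at $R$. Let $e_1=e_{\sigma_1}$ for a fixed source $\sigma_1\subseteq R$. If $R$ has a second source $\sigma_2$, fix it and let $e_2=e_{\sigma_2}$. Otherwise there are $b-1$ spare edges, and we let $e_2$ be one of a fixed level. The state is \emph{standard} if $g=\delta e_1$ and $h=\delta e_2$ are tall. We call $(g,h)$ its \emph{pair}.
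\end{definition}

\begin{lemma}\label{standard}
Every valid loose state can be moved to a standard state through steep states. The loops of the connections used are tall.
\end{lemma}

\begin{proof}
Choose a gap $L\geq L_1$ at which all components are flat. We first remove the low edges. Let $\sim_W$ be the relation generated by $Y$ and the low edges. By flatness its classes in $C$ are finite, and $\lambda x\sim_Wx$ implies $\lambda=\pm1$. For low edges write $f\to f'$ if an end of $f$ is $\sim_W$-equivalent to a multiple of an end of $f'$. This is a preorder, so we may choose $f$ such that $f\to f'$ implies $f'\to f$. Any translate of a low edge that meets the $\sim_W$-class of $f$ then has multiplier $\pm1$.

The conjugacy class of $f$ is infinite, so its $\sim_W$-class meets a translate of an edge $e$ that is not low. It follows that some end $x$ of a low edge is $\sim_Y$-equivalent to a multiple of an end of $e$. That end of $e$ is low, and sliding $x$ over $e$ makes $x$ high. The gap and flatness are preserved. Repeat until no low edges remain.

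Each edge now has at most one low end. For each source $\sigma$ choose an end in $\sigma$, and use trivial and background moves to make it the initial end $x_\sigma$ of an edge $e_\sigma$. Any other low end lies above some $x_\sigma$, and becomes high on sliding over $e_\sigma$. All states so far are steep.

Next apply Lemma \ref{gather} with $\mathcal T=R$. During this process an edge of height at least $(5k-1)L$ starts at each site, so the states remain steep. The result is gathered, and its edges $e_\sigma$ are tall. If $e_2$ is spare, walk its terminal end around $e_1$ until it too is tall.
\end{proof}

For a standard state, let $K\leq H$ be generated by the groups $H_A$ and the displacements of cycles avoiding $e_1$ and $e_2$. Then $H=\gen{g,h}K$ by Lemma \ref{generate}.

\begin{lemma}\label{operations}
Each of the following changes to a standard state can be made by moves, without affecting the other edges, provided that the resulting heights are those of a standard state.
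\begin{enumerate}
\item[(a)] Multiply $\rho(x)$ by an element of $\gen{g,h}$, where $x$ is an end of an edge other than $e_1,e_2$ and is not one of the $x_\sigma$. If $e_2$ is spare, the same can be done to its two ends simultaneously.
\item[(b)] Multiply $h$ by an element of $\gen gK$, or $g$ by an element of $\gen hK$.
\item[(c)] Replace $(g,h)$ by $(h,h^jg^{-1})$ or by $(g^jh^{-1},g)$. If $e_2$ is spare, replace it by $(h,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An end in $R$, on an edge other than $e_1$, can walk up and down $e_1$ as long as its height remains at least $M$. By first going up far enough, it can follow any closed path avoiding its own edge, pick up elements of the groups $H_A$, and then come down. This gives the first statements of (a) and (b).

Suppose $e_2=e_{\sigma_2}$, and write $x_i=x_{\sigma_i}$. The rest of (b) follows by symmetry. After background moves, $e_2=[x_2,hx_2]$ and $e_1=[x_1,\ell_1x_2]$. If $h^jg^{-1}$ is tall, then
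\[\ell_2=h^j/\ell_1=h^jg^{-1}\rho(x_2)/\rho(x_1)\]
has height at least $B$ and is an integer. A connection produces the pair $(h,h^jg^{-1})$. The other replacement in (c) is symmetric.

Suppose $e_2$ is spare. After background moves the two loops are $[x,gx]$ and $[\mu x,h\mu x]$, and a swap exchanges $g$ and $h$. Walking before and after a swap gives the rest of (a) and (b). Reversing $e_2$ and walking its new terminal end around $e_1$ turns $(g,h)$ into $(g,g^jh^{-1})$. Together with swaps this gives (c).
\end{proof}

\begin{lemma}\label{pairs}
The operations \textup{(b)} turn any standard state into one whose pair generates $H$. Two standard states with the same pair are equivalent if this pair generates $H$.
\end{lemma}

\begin{proof}
Since $H=\gen{g,h}K$, we can multiply $h$ by an element of $\gen gK$ to make it a non-square in $H$. A further even power of $g$ keeps it tall. As $H$ is $\Z$ or $\Z\times\Z/2$, the quotient $H/\gen h$ is now finite cyclic. It is generated by $g$ and $K$, so the coset $gK$ contains a generator, by the Chinese remainder theorem. Replace $g$ by this element times a large power of $h$.

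For the second statement, reorder the edges and apply trivial moves so that corresponding ends are conjugate. Their values of $\rho$ then differ by elements of $H=\gen{g,h}$. Apply (a) and Lemma \ref{constant}(ii).
\end{proof}

\begin{proposition}\label{three}
If $b\geq3$ then all valid loose states are equivalent.
\end{proposition}

\begin{proof}
By Lemmas \ref{standard} and \ref{pairs}, it suffices to turn a standard state whose pair $(g,h)$ generates $H$ into one with any other tall generating pair $(g',h')$. If $H\neq\gen n$, both pairs are non-trivial in $(H/\gen n)^2$. The operations $g\mapsto gh$ and $h\mapsto hg$ permute the three non-trivial values transitively. So in any case we may assume $g'\in g\gen n$ and $h'\in h\gen n$.

Since $b\geq3$, there is an embedded cycle $\gamma$ avoiding $e_1$ and $e_2$. Orient it along one of its edges, and apply (a) to the terminal end of that edge to make $\delta\gamma=nh^j$ with $j$ large. Now $n\in\gen hK$, so (b) replaces $g$ by $g'$. Use (a) again to make $\delta\gamma=n(g')^i$ with $i$ large. Then (b) replaces $h$ by $h'$.
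\end{proof}

For the rest of this section let $b=2$. Then $K$ is generated by the groups $H_A$, and for every valid state $\delta$ induces a surjection $H_1(Z(s))\to\bar H=H/K$. Either $e_2$ is the only spare edge, or there are no spare edges and the number of sources is $k$.

A move from $s$ to $s'$ gives an isomorphism $\psi$ from the $1$-chains of $Z(s')$ to those of $Z(s)$. In a slide, the new edge goes to the sum of the two old ones. In a swap, each new loop goes to the old loop with the same ratio. In a connection, $[y,\ell y]\mapsto[x,\ell x]$ and $[x,\ell_2y]\mapsto j[x,\ell x]-[y,\ell_1x]$. The other cases are evident. The map $\psi$ respects boundaries, and displacements in $\bar H$. We use it to identify the homology groups.

\begin{lemma}\label{orientation}
Suppose there is no spare edge. For the states $s$ equivalent to a standard state, $H_1(Z(s))$ can be oriented so that moves preserve orientation and $(e_1,e_2)$ is positive in every standard state. The orientation is computable from the type of $s$.
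\end{lemma}

\begin{proof}
In the free abelian group on the $k$ sources, let $\hat x$ be the source containing $x$, or zero if there is none. Define $D_s$ on $1$-chains by $D_s[x,y]=\hat y-\hat x$. For a standard state $\det D_s=\pm1$. We claim that if $\det D_s=\pm1$, then $\det D_{s'}=\det(D_s\psi)$ for every move. Only three cases need checking.

In a slide with $\lambda=\pm1$ we have $D_{s'}=D_s\psi$. In any other slide, $D_{s'}=D_s$ and $\det\psi=1$. In a swap, $D_s$ must not vanish on the second loop. This forces $\mu=\pm1$, so the swap is a reordering up to trivial moves. In a connection, non-vanishing on the loop forces $\abs\ell>1$. The exterior product of the images of the two edges is then $\hat x\wedge\hat y$ before the move and $\hat y\wedge\hat x$ after it, while $\det\psi=-1$.

Thus $D_s$ orients the $1$-chains compatibly with moves. The image of the boundary map is the same lattice for all valid states, so orienting it once orients $H_1(Z(s))$. All standard states have the same $Z(s)$ and $D_s$, up to reordering, so we can choose the sign to make $(e_1,e_2)$ positive.
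\end{proof}

If there is a spare edge, we call every basis of $H_1(Z(s))$ positive. Consider the pairs of tall elements that generate $\bar H$. Let $\simeq$ be the equivalence relation on them generated by
\[(g,h)\simeq(g,g^jh),\qquad (g,h)\simeq(h,h^jg^{-1}),\]
together with $(g,h)\simeq(h,g)$ if there is a spare edge.

A tall primitive class $\alpha$ extends to a positive basis $(\alpha,\beta)$ with $\beta$ tall. The $\simeq$-class of $(\delta\alpha,\delta\beta)$ does not depend on $\beta$, and we denote it by $[\alpha]$. If two tall classes $\alpha,\alpha'$ form a basis then $[\alpha]=[\alpha']$, by the second relation. In a graph of Betti number two, any two embedded cycles agree up to sign or form a basis. So if $s$ is equivalent to a standard state and has a tall embedded cycle $\alpha$, we obtain a well-defined class
\[\theta(s)=[\alpha].\]

\begin{proposition}\label{two}
Let $b=2$, and consider states that are equivalent to valid loose states.
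\begin{enumerate}
\item[(i)] Let a move take a steep state $s$ to $s'$. If it is a connection, assume that it is short or has a tall loop. Then $\theta(s')$ is defined and equals $\theta(s)$.
\item[(ii)] If $s,s'$ are anchored of the same type and $\theta(s)$ is defined, then $\theta(s')=\theta(s)$.
\item[(iii)] Loose states with the same value of $\theta$ are equivalent.
\item[(iv)] The relation $\simeq$ is decidable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\alpha$ be an embedded cycle of $Z(s)$ of height greater than $L_1$. Only slides and connections change the classes of embedded cycles. For a slide, attach the moving end to the midpoint of the edge it crosses. Both $Z(s)$ and $Z(s')$ are obtained from this graph by collapsing an edge, so their embedded cycles lift to embedded cycles. Let $\beta_1,\beta_2$ be embedded cycles of $Z(s')$ forming a basis. Then $\alpha$ is $\pm\beta_i$ or $\pm\beta_1\pm\beta_2$. Hence some $\pm\beta_i$ is tall, and it equals $\alpha$ or forms a basis with it.

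In a connection, the loop $\tau$ is an embedded cycle of both graphs, and we are done if it is tall. Otherwise $0\leq\hgt\tau\leq M$, and $Z(s')$ has an embedded cycle $\alpha+i\tau$ with $\abs i\leq2B+1$. All classes of this form are tall, since $L_1=(2B+2)M$. Consecutive ones form bases.

(ii) The two states have the same graph, orientation and tall embedded cycles. Let $\alpha$ be such a cycle. Since the $H_A$ are finite, there is an embedded cycle $\beta$ of low edges with height in $(0,kL_*]$. It has the same displacement $w$ in both states. The displacements of any cycle in $s$ and in $s'$ differ by a power of $n^N$, and so by a power of $w$. If $\alpha=\beta$, the first relation defining $\simeq$ gives the result.

Otherwise $\alpha,\beta$ form a basis, and $\delta_{s'}\alpha=\delta_s(\alpha+i\beta)$ for some $i$. The map fixing $\beta$ and sending $\alpha$ to $\alpha+i\beta$ preserves orientation. So $\theta(s')$ equals $[\alpha+i\beta]$, computed in $s$. This equals $[\alpha]$, because the intermediate classes $\alpha+i'\beta$ are all tall.

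(iii) By Lemma \ref{standard} and (i), we may assume that both states are standard. Then $\theta$ is the class of the pair. The operations (b) of Lemma \ref{operations} preserve this class, so we may assume that the second pair generates $H$. By (b) and (c) we can make the first pair agree with the second in $\bar H$, and then by (b) in $H$. Now apply Lemma \ref{pairs}.

(iv) Suppose $(g,h)\simeq(g',h')$, and let $m$ be the largest of the four heights. Define $\delta\colon\Z^2\to\bar H$ by sending the standard basis to $(g,h)$. The defining relations lift to changes of positive basis. They give a chain $\alpha_0,\dots,\alpha_r$ of tall vectors, consecutive ones forming bases. Here $\alpha_0=(1,0)$, and $\alpha_r$ begins a positive basis with image $(g',h')$.

Take a shortest such chain, and suppose an interior vector $\alpha_i$ is at least as high as its neighbors. The heights of a basis are coprime, so both neighbors are strictly lower. Since $\alpha_{i+1}=\pm\alpha_{i-1}+j\alpha_i$, we get $\alpha_{i+1}=\alpha_{i-1}$ or $\alpha_{i+1}=\alpha_i-\alpha_{i-1}$. In both cases the chain can be shortened. So every $\alpha_i$ has height at most $m$, and extends to a positive basis by a tall vector of height at most $m+M$. The two pairs are therefore related through pairs with heights at most $m+M$, and there are finitely many of these.
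\end{proof}

\section{The isomorphism problem}\label{seciso}

We can now replace the infinite set of states in a block by a finite one.

\begin{theorem}\label{states}
There is an algorithm which, given a graph, a block of rank one and two valid states, decides whether the states are equivalent.
\end{theorem}

\begin{proof}
Call two valid states \emph{alike} if they are anchored and have the same type, or if both are loose and, in case $b=2$, have the same value of $\theta$. This is a decidable equivalence relation. Alike states are equivalent, by Propositions \ref{anchored}, \ref{three} and \ref{two}.

Allow only short connections. The moves then form a symmetric definable relation that still generates equivalence. For each pair of types, decide whether some move joins states of these types, and if so choose one. Discard the chosen moves whose states are invalid. Finitely many moves remain.

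We claim that equivalence of valid states is generated by likeness and the chosen moves. Consider a move between valid states $s$ and $s'$. If both are loose, then they are alike, using Proposition \ref{two}(i) when $b=2$. Otherwise we may suppose that $s$ is anchored. Let $\tilde s,\tilde s'$ be the states of the move chosen for the types of $s,s'$. By Proposition \ref{anchored}, $\tilde s$ is equivalent to $s$. So this move was not discarded, and $s,\tilde s$ are alike. The states $s'$ and $\tilde s'$ are also alike. This is immediate unless they are loose and $b=2$, in which case
\[\theta(s')=\theta(s)=\theta(\tilde s)=\theta(\tilde s')\]
by Proposition \ref{two}(i) and (ii). The claim follows.

Form the finite graph whose vertices are the two given states and the states of the chosen moves. Join two vertices if they are alike or differ by a chosen move. The given states are equivalent exactly when they lie in the same component.
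\end{proof}

\begin{theorem}\label{narrowthm}
There is an algorithm which, given a narrow graph and an arbitrary graph, decides whether their generalized Baumslag--Solitar groups are isomorphic.
\end{theorem}

\begin{proof}
The elementary groups can be recognized directly, so assume that both groups are non-elementary. Compute totally reduced graphs $\Gamma$ and $\Gamma'$ for them. By Lemma \ref{inherit}, $\Gamma$ is narrow, and the groups are not isomorphic unless $\Gamma'$ is narrow too. Suppose that it is. By Theorem \ref{ack} and Lemma \ref{inductions}, the groups are isomorphic exactly when $\Gamma^t\approx\Gamma'$ for some $t$ as in that lemma and some bijection of the vertex sets. This is decidable by Proposition \ref{reduction} and Theorem \ref{states}.
\end{proof}

\begin{corollary}\label{cyclic}
There is an algorithm which, given two graphs such that the integral moduli of the first are powers of a single integer, decides whether their groups are isomorphic.
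\end{corollary}

\begin{proof}
Each set $I(C)$ consists of integral moduli, so every block of the first graph has rank at most one.
\end{proof}

The corollary applies whenever $q(G)$ is cyclic, for instance when all indices are powers of one integer up to sign. It also applies whenever $G$ embeds in a Baumslag--Solitar group. Indeed, an element conjugate to a proper power of itself is elliptic in the larger group, whose moduli form a cyclic group.

\begin{theorem}\label{betti}
There is an algorithm which, given two graphs such that the first has Betti number at most two, decides whether their groups are isomorphic.
\end{theorem}

\begin{proof}
Again assume that both groups are non-elementary. If $q(G)$ is cyclic, use Corollary \ref{cyclic}. Otherwise $F$ has rank two and $q$ is injective on its abelianization. The groups are not isomorphic unless $F'$ has rank two and $q(G')=q(G)$, so suppose that this holds. There is then exactly one isomorphism between the abelianizations of $F$ and $F'$ that respects $q$, and we can compute it.

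By Nielsen's theorem, $\operatorname{Out}(F)\to GL_2(\Z)$ is an isomorphism \cite[Section I.4]{LS}. So this map of abelianizations is induced by an isomorphism $\phi\colon F\to F'$, which can be found by a search and is unique up to inner automorphisms. Any isomorphism $G\to G'$ respects $q$, and therefore induces $\phi$ after composition with an inner automorphism. Theorem \ref{lifting} decides whether such an isomorphism exists.
\end{proof}

\end{document}
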